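\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ejems}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\Sc}{{\mathfrak S}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\SF}{\mathbf{SchFin}_{\rm qc}}
\newcommand{\LRS}{\mathbf{LRS}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Schematic Finite Spaces and Locally Ringed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
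\subjclass[2020]{14A15, 13B30, 06A11}
\keywords{Finite spaces, locally ringed spaces, flat epimorphisms}

\begin{abstract}
Sancho de Salas embedded quasi-compact and quasi-separated schemes in a localization of the category of schematic finite spaces. We extend this embedding to the locally semi-separated spectral locally ringed spaces which are finite unions of affine pro-open subsets. Every morphism to such a space from the spectrum of an arbitrary schematic finite space has a finite model. For targets which are regular, or essentially of finite type over a field, this property characterizes local semi-separatedness. The spectrum functor is also fully faithful on the spaces essentially of finite type over $\ZZ$ or over a field, with no separation hypothesis. Finally, we show that it is not full in general, even on regular noetherian spaces.
\end{abstract}

\maketitle

\section*{Introduction}

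A schematic finite space $X$ is a finite poset with a ring $\OO_p$ at each point and a flat epimorphism $\OO_p\to\OO_q$ for each $p\leq q$, subject to a covering condition. The affine schemes $S_p=\Spec\OO_p$ glue to a locally ringed space $\Sc(X)$, the spectrum of $X$. The $S_p$ need not be open in $\Sc(X)$, which need not be a scheme. Let $\SF$ be the category of schematic finite spaces and schematic morphisms, localized by qc-isomorphisms. The main theorem of \cite{Sancho} (Theorem 8.4) gives a fully faithful functor $\Phi$ from quasi-compact and quasi-separated schemes to $\SF$, with $\Sc\circ\Phi$ the identity. In other words, the map
\[
\Hom_{\SF}(X,Y)\longrightarrow \Hom_{\LRS}(\Sc(X),\Sc(Y)), \tag{$*$}
\]
where $\LRS$ is the category of locally ringed spaces, is bijective when $X$ and $Y$ come from open coverings of schemes. This paper studies $(*)$ for general $X$ and $Y$.

In \cite{Sancho2} the theorem was turned into an equivalence between quasi-compact and quasi-separated schemes and the localized category of schematic spaces with open restrictions. The other spectra are studied in \cite{SS,ST,SG}. S\'anchez Gonz\'alez \cite{SG} observes that $(*)$ is injective and obtains surjectivity under additional ``algebraicity'' conditions, leaving the general case undecided. The introduction of \cite{SS} describes the image of $(*)$ as the set of morphisms whose direct image preserves quasi-coherence. We do not use this description, and we shall see that it requires some additional hypothesis (Remark \ref{qcrem}).

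Sections 1 and 2 contain the basic facts on spectra, for the most part known, and a criterion for a morphism to lie in the image of $(*)$ (Theorem \ref{criterion}).

In section 3 we prove the main result, Theorem \ref{main}: {\it the map $(*)$ is bijective for every $X$ whenever $\Sc(Y)$ is locally semi-separated}. This hypothesis holds for all schemes and all semi-separated finite spaces, and nothing is assumed on the rings or on the morphisms. Hence $\Phi$ extends, fully faithfully, to a strictly larger full subcategory of $\LRS$, which we describe intrinsically; moreover, $X$ lies in the essential image of $\Phi$ if and only if $\Sc(X)$ is a scheme (Corollary \ref{equivalence}). We also prove that {\it $(*)$ is bijective for every $Y$ whenever the rings of $X$ are essentially of finite type over $\ZZ$, a field or a complete noetherian local ring} (Theorem \ref{source}).

Section 4 deals with the converse of the main result. {\it If the rings of $Y$ are regular and noetherian, or essentially of finite type over a field, then $(*)$ is bijective for every $X$ if and only if $\Sc(Y)$ is locally semi-separated} (Theorem \ref{converse}). In particular, $\Sc$ is not full. The sources used there are very large rings, so one might still expect fullness on noetherian spaces. In section 5 we construct {\it a schematic space with nine points and regular noetherian rings whose spectrum has an automorphism outside the image of $(*)$}. We also construct two non-isomorphic objects of $\SF$ with isomorphic spectra (Theorem \ref{counterexample}).

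We do not characterize the targets for which $(*)$ is always bijective beyond the cases of Theorem \ref{converse}, and we do not know whether Theorem \ref{source} holds for all noetherian rings of finite dimension.

\section{Preliminaries}

We refer to \cite{Hochster,Stacks} for spectral spaces, to \cite[Ch. IV]{Lazard} for flat epimorphisms and to \cite[VII, \S1]{Bourbaki} for Krull domains.

\subsection{Pro-open subsets}

Let $S$ be a spectral space. Its constructible topology is compact, and the closed sets of this topology are called pro-constructible. Arguments ``by compactness'' refer to this topology. A pro-constructible set which is stable under specialization is closed.

\begin{defn}
A subset $W\subseteq S$ is {\it pro-open} if it is quasi-compact and stable under generization; equivalently, if it is an intersection of quasi-compact open subsets. If $S$ is a locally ringed space, we endow $W$ with the restriction of $\OO_S$, and we call $W$ {\it affine} if it is then an affine scheme, possibly empty.
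\end{defn}

The name is taken from \cite{TT}, where quasi-compactness is not required. Finite unions and intersections of pro-open subsets are pro-open. We denote by $G_s$ the set of generizations of a point $s$. It is the intersection of the neighborhoods of $s$. For a pro-open $W$ and an abelian sheaf $F$ one has
\begin{equation}\label{limit}
H^i(W,F_{|W})=\varinjlim_U H^i(U,F),
\end{equation}
where $U$ runs over the quasi-compact open neighborhoods of $W$ (\cite{Stacks}, section ``Cohomology on spectral spaces'').

\begin{prop}\label{gluing}
Let $S$ be a spectral ringed space covered by pro-open subsets $W_1,\dots,W_n$. Sections of a sheaf over the $W_i$ which agree on the $W_i\cap W_j$ glue uniquely. The same holds for morphisms of (locally) ringed spaces $W_i\to S'$.
\end{prop}

\begin{proof}
Suppose that $U\subseteq S$ meets every $W_i$ in an open subset of $W_i$. Then $S-U$ is pro-constructible and stable under specialization, so $U$ is open. Hence continuous maps glue, on $S$ and on its open subsets. Sections are continuous maps to the \'etal\'e space, so they glue too. The statement on morphisms follows.
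\end{proof}

\subsection{Pro-open subsets of an affine scheme}

The affine pro-open subsets of $\Spec A$ are the subspaces $\Spec B$, with $A\to B$ a flat epimorphism. Hence they are stable under finite intersections and under preimages by morphisms of affine schemes. Let $W\subseteq\Spec A$ be any pro-open subset and $M$ an $A$-module. By \eqref{limit} and compactness, $\Gamma(W,\widetilde M)$ commutes with flat base change. In particular
\begin{equation}\label{localize}
\OO(W)_\pp=\OO(W\cap G_\pp)\qquad\text{for any }\pp\in\Spec A.
\end{equation}

\begin{prop}\label{affine}
Let $W$ be a pro-open subset of $\Spec A$.
\begin{enumerate}
\item For any $A$-subalgebra $B$ of $\OO(W)$, the natural morphism $W\to\Spec B$ is an isomorphism onto the preimage of $W$ in $\Spec B$.
\item $W$ is affine if and only if $W\cap G_\pp$ is affine for every $\pp\in\Spec A$.
\item If $A$ is factorial and $W$ is affine, then every prime outside $W$ contains an element with no zeros on $W$.
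\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{localize}, $B_\pp=A_\pp$ for $\pp\in W$. Thus $\Spec B\to\Spec A$ is, over $W$, bijective and an isomorphism on local rings, and $W\to\Spec B$ is a section of it.

(2) The condition is clearly necessary. If it holds, then by \eqref{localize} each $A_\pp\to\OO(W)_\pp$ is a flat epimorphism with image $W\cap G_\pp$ on spectra. So $A\to\OO(W)$ is a flat epimorphism with image $W$.

(3) If $W$ is empty, take the element $0$. Otherwise $\OO(W)=\bigcap_{\pp\in W}A_\pp$. Writing fractions in lowest terms, one sees that this ring is $\Sigma^{-1}A$, with $\Sigma$ the set of elements without zeros on $W$. Hence $W=\Spec\Sigma^{-1}A$.
\end{proof}

\section{The spectrum of a schematic finite space}

Schematic spaces, schematic morphisms and qc-isomorphisms are those of \cite{Sancho}. All finite spaces will be $T_0$. This does not change $\SF$ up to equivalence, since $X\to T_0(X)$ is a functorial qc-isomorphism. Every morphism of $\SF$ is a fraction $g/\phi$, with $g$ schematic and $\phi$ a qc-isomorphism, and two fractions with the same source have a common denominator \cite[\S8]{Sancho}.

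Put $S_p=\Spec\OO_p$ and $\Sc(X)=\varinjlim S_p$, the limit being taken in ringed spaces. We shall use the following characterizations (\cite[\S2]{SG}; see also the introduction and \S2 of \cite{SS}).

\begin{enumerate}
\item[(S1)] A ringed finite space $X$ is schematic if and only if its restriction morphisms are flat epimorphisms and, for any $q,q'\geq p$, one has $S_q\cap S_{q'}=\bigcup_{t\geq q,q'}S_t$ inside $S_p$. In this case, for each $s\in\Sc(X)$ there is a greatest $p$ such that $s$ comes from $S_p$. It is denoted by $\pi_X(s)$.
\item[(S2)] A morphism $g\colon X\to Y$ between schematic spaces is schematic if and only if $g\circ\pi_X=\pi_Y\circ\Sc(g)$ as maps of sets.
\item[(S3)] A schematic morphism $g$ is a qc-isomorphism if and only if $\Sc(g)$ is an isomorphism.
\end{enumerate}

\subsection{Atlases}

\begin{defn}
An {\it atlas} of a spectral locally ringed space $S$ is a covering by affine pro-open subsets $S_p$, called {\it charts}, indexed by a finite poset, such that $S_p\cap S_q=\bigcup_{t\geq p,q}S_t$ for all $p,q$.
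\end{defn}

\begin{prop}\label{atlas}
If $X$ is schematic, then $\Sc(X)$ is a spectral locally ringed space and $\{S_p\}_{p\in X}$ is an atlas of it. Conversely, if $\{S_p\}_{p\in X}$ is an atlas of $S$, then $X$, with the rings $\OO(S_p)$, is schematic and $\Sc(X)=S$.
\end{prop}

\begin{proof}
The converse follows from (S1) and Proposition \ref{gluing}. For the direct statement (compare \cite{SS}), put $S=\Sc(X)$. Call a point of $S_p$ and a point of $S_q$ related if they come from one point of some $S_t$ with $t\geq p,q$. This relation is transitive by (S1). Hence the $S_p$ are subsets of $S$, with the required intersections.

Let $Y\subseteq X$ and $S_Y=\bigcup_{p\in Y}S_p$. Call $U\subseteq S_Y$ admissible if $U\cap S_p$ is quasi-compact and open in $S_p$ for all $p\in Y$. Take such a $U$ and a point $q\notin Y$, and put $W=S_q\cap S_Y$. Then $W$ is a finite union of sets $S_t$, each of which meets $U$ in a quasi-compact open subset. So $U\cap W$ is pro-open in $S_q$, and $W-U$ is pro-constructible. By compactness, every sufficiently small quasi-compact open neighborhood $U'$ of $U\cap W$ in $S_q$ misses $W-U$. Then $U\cup U'$ is admissible in $S_{Y\cup\{q\}}$ and has trace $U$ on $S_Y$.

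By iteration, every quasi-compact open subset $U$ of $S_p$ is the trace of an admissible subset of $S$, which may be chosen inside any open subset of $S$ containing $U$. Thus the $S_p$ are subspaces, and the admissible subsets form a basis of quasi-compact open sets which is stable under intersection. Starting with $U=S_p$ and adding $q$ first, we may also avoid any given point of $S_q-S_p$. So $S_p$ is stable under generization, and $S$ is $T_0$. The constructible topology of $S$ is quasi-compact, because those of the $S_p$ are. Hence $S$ is spectral \cite{Hochster}.

Finally, let $s\in S_q$. Finite limits commute with filtered colimits, so \eqref{limit} and compactness give
\[
\OO_{S,s}=\varprojlim_p\Gamma(S_p\cap G_s,\OO_{S_p}).
\]
The set $S_p\cap G_s$ is covered by the $S_t\cap G_s$ with $t\geq p,q$, on which $\OO_{S_p}$ and $\OO_{S_q}$ both restrict to $\OO_{S_t}$. By Proposition \ref{gluing} we may replace $\OO_{S_p}$ by $\OO_{S_q}$, and the limit is then $\Gamma(G_s,\OO_{S_q})=\OO_{S_q,s}$. So $\OO_S$ restricts to $\OO_{S_q}$.
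\end{proof}

The next argument adapts the construction of locally affine coverings of a scheme in \cite{Sancho,Sancho2}.

\begin{prop}\label{refine}
Let $V_1,\dots,V_n$ be affine pro-open subsets covering a spectral locally ringed space $S$. Assume that each $V_i\cap V_j$ is a finite union of affine pro-open subsets. Then $S$ has an atlas $\{S_p\}_{p\in X}$ such that $\pi_X$ is surjective and each $V_i$ is a union of charts.
\end{prop}

\begin{proof}
Write $V_i\cap V_j=\bigcup_kW_{ijk}$, with $W_{ijk}=W_{jik}$ affine. For $s\in S$, let $W^s$ be the intersection of all the $V_i$ and $W_{ijk}$ containing $s$. If $s\in V_i$, let $E_i$ be the intersection of $V_i$ with the $W_{ijk}$ containing $s$, for this fixed $i$. It is affine, being an intersection inside $V_i$. If also $s\in V_j$, then $E_j\subseteq W_{ijk}\subseteq V_i$ for some $k$. So $W^s=\bigcap_jE_j$ is again an intersection inside $V_i$, and it is affine. Since $W^t\subseteq W^s$ for $t\in W^s$, the finitely many sets $W^s$, ordered by reverse inclusion, form the required atlas.
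\end{proof}

\subsection{Finite models of morphisms}

From now on $X$ and $Y$ are schematic. We say that a morphism of locally ringed spaces $\Sc(X)\to\Sc(Y)$ {\it has a finite model} if it lies in the image of $(*)$.

\begin{thm}\label{criterion}
The map $(*)$ is injective. For a morphism of locally ringed spaces $f\colon\Sc(X)\to\Sc(Y)$, the following conditions are equivalent:
\begin{enumerate}
\item $f$ has a finite model.
\item Each $S_x$ is a finite union of affine pro-open subsets, each of which is mapped into some $S_y$.
\item Each $S_x\cap f^{-1}(S_y)$ is a finite union of affine pro-open subsets.
\end{enumerate}
\end{thm}

\begin{proof}
We first claim that, if $\pi_X$ is surjective and every $f^{-1}(S_y)$ is a union of charts, then $f=\Sc(g)$ for a unique schematic $g\colon X\to Y$. By (S2) we must put $g(\pi_X(s))=\pi_Y(f(s))$. If $\pi_X(s)\leq\pi_X(s')$, then $s'\in S_{\pi_X(s)}\subseteq f^{-1}(S_{\pi_Y(f(s))})$, because $S_{\pi_X(s)}$ is the smallest chart containing $s$. So $\pi_Y(f(s))\leq\pi_Y(f(s'))$, and $g$ is well defined and monotone. Its ring homomorphisms must be those of the morphisms of affine schemes $f\colon S_x\to S_{g(x)}$. This proves the claim.

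The charts indexed by the image $X^0$ of $\pi_X$ form an atlas, and $X^0\hookrightarrow X$ is a qc-isomorphism by (S2) and (S3). So two fractions $X\to Y$ have a common denominator $X'\to X$ with $\pi_{X'}$ surjective. The uniqueness in the claim now gives the injectivity of $(*)$.

(1) $\Rightarrow$ (2). If $f$ comes from $g/\phi$, then $S_x$ is the union of the $S_z$ with $\phi(z)\geq x$, and $f(S_z)\subseteq S_{g(z)}$.

(2) $\Rightarrow$ (3). If $V$ is affine and $f(V)\subseteq S_{y'}$, then $V\cap f^{-1}(S_y)$ is the union of the preimages under $V\to S_{y'}$ of the $S_t$ with $t\geq y,y'$. These are affine.

(3) $\Rightarrow$ (1). Choose such a finite decomposition of every $S_x\cap f^{-1}(S_y)$. Two of the pieces, $V\subseteq S_x$ and $V'\subseteq S_{x'}$, meet in the union of the affine sets $(V\cap S_z)\cap(V'\cap S_z)$, $z\geq x,x'$. By Proposition \ref{refine} there is an $X'$, with $\Sc(X')=\Sc(X)$ and $\pi_{X'}$ surjective, such that all the $S_x$ and $f^{-1}(S_y)$ are unions of its charts. The claim, applied to the identity and to $f$, gives $\phi\colon X'\to X$ and $g\colon X'\to Y$. By (S3), $\phi$ is a qc-isomorphism, and $f$ comes from $g/\phi$.
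\end{proof}

\section{Embedding locally ringed spaces into finite spaces}

\subsection{Locally semi-separated spaces}

In this subsection $S$ is a spectral locally ringed space which is a finite union of affine pro-open subsets. Thus $G_s=\Spec\OO_{S,s}$ for every $s\in S$.

\begin{defn}
An open subset $U\subseteq S$ is {\it semi-separated} if $G_s\cap G_{s'}$ is affine for all $s,s'\in U$. We say that $S$ is {\it locally semi-separated} if it is covered by semi-separated open subsets.
\end{defn}

For $S=\Sc(Y)$ this refers to the topology of the spectrum. It does not follow from the semi-separatedness of the minimal open subsets of $Y$, because the charts need not be open.

\begin{ejems}\label{examples}
(1) Every quasi-compact and quasi-separated scheme is locally semi-separated.

(2) If $Y$ is a semi-separated finite space in the sense of \cite{Sancho}, then all the $S_p\cap S_q$ are affine, so $\Sc(Y)$ is semi-separated. An instance which is not a scheme is obtained by gluing two affine lines along their generic point \cite{Sancho2}.

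(3) Let $W$ be the complement in $\Spec\CC[x,y]$ of the points $(n,0)$, $n\in\NN$. It is the union of two affine pro-open subsets, obtained by inverting $y$ and by inverting all the $x-n$. Hence two planes glued along $W$ form the spectrum of a schematic space with five points. It is not locally semi-separated. Indeed, any neighborhood of the generic point of $y=0$ contains both copies $s,s'$ of some $(n,0)$, and $G_s\cap G_{s'}$ is the punctured spectrum of a regular local ring of dimension two.
\end{ejems}

\begin{prop}\label{preimage}
Let $T$ be an affine scheme and $f\colon T\to S$ a morphism of locally ringed spaces.
\begin{enumerate}
\item The preimage of a pro-open subset is pro-open.
\item If $f(T)$ lies in a semi-separated open subset $U$, then $f^{-1}(V)$ is affine for every affine pro-open $V\subseteq U$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) It suffices to see that $f^{-1}(U)$ is quasi-compact when $U$ is open and quasi-compact. Let $t\in T$ and $s=f(t)$. Then $U\cap G_s=\bigcup_iD(a_i)$ for finitely many $a_i\in\OO_{S,s}$. Extend the $a_i$ to a quasi-compact open neighborhood $N$ of $s$, and let $U'\subseteq N$ be the open set where some $a_i$ is a unit. It is quasi-compact, since its trace on each affine pro-open subset is so. The constructible sets $U\cap N$ and $U'$ agree on $G_s$. By compactness they agree after shrinking $N$. Since $f$ is local, $f^{-1}(U)$ meets an affine open neighborhood of $t$ in $f^{-1}(N)$ in the quasi-compact set $\bigcup_iD(f^\#a_i)$. Finitely many such neighborhoods cover $T$.

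(2) Let $s\in U$. The pro-open subset $V\cap G_s$ of $V$ meets each $G_{s'}$, $s'\in V$, in the affine set $G_s\cap G_{s'}$. So it is affine, by Proposition \ref{affine}(2). For $t\in T$, the set $f^{-1}(V)\cap G_t$ is the preimage of $V\cap G_{f(t)}$ under the morphism of affine schemes $G_t\to G_{f(t)}$, so it is affine too. Now apply (1) and Proposition \ref{affine}(2).
\end{proof}

\begin{thm}\label{main}
Let $Y$ be a schematic finite space whose spectrum is locally semi-separated. Then
\[
\Hom_{\SF}(X,Y)=\Hom_{\LRS}(\Sc(X),\Sc(Y))
\]
for every schematic finite space $X$.
\end{thm}

\begin{proof}
Let $f\colon\Sc(X)\to\Sc(Y)$ be a morphism. Each $S_x$ is a finite union of affine open subschemes $T$, each of which is mapped into a quasi-compact semi-separated open subset $U$. This $U$ is a finite union of sets $V$, each of which is an affine open subscheme of some $S_y$. The sets $T\cap f^{-1}(V)$ are affine and pro-open by Proposition \ref{preimage}. So condition (2) of Theorem \ref{criterion} holds.
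\end{proof}

\begin{cor}\label{equivalence}
Let $\mathbf P$ be the full subcategory of $\LRS$ formed by the spectral spaces which are finite unions of affine pro-open subsets and are locally semi-separated. Then $\Phi$ extends to a fully faithful functor $\mathbf P\to\SF$, whose essential image consists of all the $X$ with $\Sc(X)\in\mathbf P$. A schematic space $X$ is isomorphic in $\SF$ to $\Phi(S)$ for some scheme $S$ if and only if $\Sc(X)$ is a scheme.
\end{cor}

\begin{proof}
Let $S\in\mathbf P$, and cover it by finitely many quasi-compact semi-separated open subsets $U$. If $V$ and $V'$ are affine pro-open subsets, then $V\cap U$ and $V'\cap U$ are finite unions of affine pro-open subsets of $U$. Any two of the latter have affine intersection, by Proposition \ref{preimage}(2). So $V\cap V'$ is a finite union of affine pro-open subsets, and $S$ is a spectrum by Propositions \ref{refine} and \ref{atlas}. By Theorem \ref{main}, $\Sc$ is therefore an equivalence from the full subcategory of the $X$ with $\Sc(X)\in\mathbf P$ onto $\mathbf P$. Since $\Sc\circ\Phi$ is the identity, all the assertions follow.
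\end{proof}

\subsection{Sources of finite type}

The following is an infinite version of Kronecker's theorem that a closed set in dimension $d$ is cut out by $d+1$ equations.

\begin{prop}\label{kronecker}
Let $A$ be essentially of finite type over $\ZZ$ or over a complete noetherian local ring (for instance, a field). Every subset $W\subseteq\Spec A$ which is stable under generization is a finite union of spectra of localizations of $A$.
\end{prop}

\begin{proof}
We first prove the conclusion for a noetherian ring $B$ of finite dimension $d$ which is countable or contains a field $k$ with $|k|=|B|$. Put $\kappa=\max(|B|,\aleph_0)$. Well-order the pairs $(\pp,i)$, with $\pp\notin W$ and $0\leq i\leq d$, so that each has fewer than $\kappa$ predecessors. Choose recursively $s_{\pp,i}\in\pp$ outside every prime of $W$ which is minimal over a finite, possibly empty, set of earlier elements. This is possible, because there are fewer than $\kappa$ such primes and none contains $\pp$. Indeed, if $\kappa=\aleph_0$ one uses prime avoidance. Otherwise write $\pp=(b_0,\dots,b_n)$ and take $\sum\lambda^jb_j$ with $\lambda\in k$; each prime excludes at most $n$ values of $\lambda$.

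Suppose that $\qq\in W$ contains the elements $s_1,\dots,s_r$ chosen at $r$ different stages, in this order. Take $\qq\supseteq\qq_r\supseteq\dots\supseteq\qq_0$ with $\qq_j$ minimal over $(s_1,\dots,s_j)$. These primes lie in $W$, so $s_j\notin\qq_{j-1}$ and $r\leq d$. Hence $\qq$ misses at least one of the $d+1$ multiplicative sets $\Sigma_i$ generated by $\{s_{\pp,i}\}_\pp$. A prime outside $W$ meets all of them. Thus $W=\bigcup_i\Spec\Sigma_i^{-1}B$.

Now let $\pp\in\Spec A$. There is an $a\notin\pp$ such that $B=(A/\pp)_a$ is of the type just considered. One may take $a=1$ if the base ring is $\ZZ$, or if its image in $A/\pp$ is a field. Otherwise, by Cohen's structure theorem, this image contains a complete discrete valuation ring with the same residue field, hence with the same cardinality, and we let $a$ lift its uniformizer. By noetherian induction, finitely many such $\Spec B$ cover $\Spec A$. Given $\Spec\Sigma^{-1}B\subseteq W$, let $\Sigma'$ be the preimage of $\Sigma$ in $A_a$. Then $\pp$ lies in the Jacobson radical of $\Sigma'^{-1}A_a$. So the spectrum of this ring is the set of generizations of $\Spec\Sigma^{-1}B$, and it is contained in $W$. Finitely many of these spectra cover $W$.
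\end{proof}

\begin{thm}\label{source}
Assume that each ring $\OO_x$ of $X$ is essentially of finite type over $\ZZ$ or over a complete noetherian local ring. Then $(*)$ is bijective for every $Y$. In particular, $\Sc$ is fully faithful on the full subcategory of $\SF$ formed by these spaces $X$.
\end{thm}

\begin{proof}
The sets $S_x\cap f^{-1}(S_y)$ are stable under generization, so Proposition \ref{kronecker} gives condition (3) of Theorem \ref{criterion}.
\end{proof}

\section{Necessity of local semi-separatedness}

\begin{defn}
A schematic finite space $Y$ is {\it full} if every morphism of locally ringed spaces from an affine scheme $\Spec B=\Sc((*,B))$ to $\Sc(Y)$ has a finite model.
\end{defn}

By Theorem \ref{criterion}, this means that $(*)$ is bijective for every $X$.

\subsection{An obstruction}

The equations in the next proof imitate the quadric $e(1-e)=\sum x_ia_i$, which is the usual Jouanolou-type affine model of an affine space with doubled origin.

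\begin{thm}\label{obstruction}
Let $R$ be a Krull domain, $W\subseteq\Spec R$ a pro-open subset containing all the primes of height $\leq1$, and $Z$ its complement. Assume that $Z\cap\bar\eta$ is dense in $\bar\eta$ for some $\eta\in W$. Then there exist an affine scheme $T$ over $R$ and a partition $Z_0\sqcup Z_1$ of the preimage of $Z$ such that:
\begin{enumerate}
\item $T-Z_0$ and $T-Z_1$ are pro-open.
\item $T$ is not a finite union of affine pro-open subsets each of which misses $Z_0$ or $Z_1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\J$ be the set of finite subsets $J\subset R$ with $V(J)\subseteq Z$. These $V(J)$ cover $Z$. For $F\subseteq\J$, let $B_F$ be the $R$-algebra with generators $e_J$ and $a_{J,J',r}$, where $(J,J')\in F\times F$ and $r\in J\cup J'$, and relations
\begin{equation}\label{relations}
e_J(1-e_{J'})=\sum_{r\in J\cup J'}r\,a_{J,J',r}.
\end{equation}
Put $B=B_\J$, $T=\Spec B$ and $Z_i=\bigcup_JV(J,e_J-i)$ for $i=0,1$. The relations with $J=J'$ show that $Z_0\cup Z_1$ is the preimage of $Z$, and the others show that $Z_0\cap Z_1=\emptyset$. Property (1) is clear.

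If $w\in W$, every $J$ contains a unit of $R_w$. Each relation can then be solved for a variable which occurs in no other relation. Hence, for $F\subseteq F'$,
\begin{equation}\label{polynomial}
B_{F'}\otimes_RR_w\text{ is a polynomial ring over }B_F\otimes_RR_w .
\end{equation}
Suppose that $T=V_1\cup\dots\cup V_m$ is a covering as in (2). We reach a contradiction in three steps.

\smallskip
{\it Step 1: an affine space over $\eta$ which lies inside or outside each $V_j$.}
Let $\Omega$ be an algebraic closure of $k(\eta)$. For a finite $F\subseteq\J$ and a morphism of $R$-algebras $\tau\colon B_F\to\Omega$, let $L_\tau$ be the image of $\Spec(B\otimes_{B_F}\Omega)$ in $T$. Choose $(F,\tau)$ so that $L_\tau$ meets as few of the $V_j$ as possible. Then every $V_j$ which meets $L_\tau$ contains it. Otherwise some finitely generated ideal $I\subseteq B$ has a zero on $L_\tau$ and none on $V_j$. Its generators come from $B_{F'}$ for some finite $F'\supseteq F$. By the Nullstellensatz, $\tau$ extends to a morphism $\tau'\colon B_{F'}\to\Omega$ which kills them. Then $L_{\tau'}\subseteq L_\tau-V_j$, against the choice of $\tau$.

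\smallskip
{\it Step 2: two sections through $L_\tau$.}
By \eqref{polynomial}, $B_F\otimes_RR_\eta$ is a polynomial ring $R_\eta[x_1,\dots,x_n]$. Lift the minimal polynomials of the $\tau(x_i)$ to monic polynomials over $R_\eta$. Let $K$ be their splitting field over the fraction field of $R$, and $R'$ the integral closure of $R$ in $K$. It is a Krull domain, and its primes of height one lie over primes of height one. Take $\eta'$ over $\eta$ and a $k(\eta)$-embedding $k(\eta')\subseteq\Omega$. Each $\tau(x_i)$ is the reduction of a root, so $\tau$ lifts to $B_F\to R'_{\eta'}$.

This lifting takes values in $R'[1/c]$ for some $c\notin\eta'$, and we may assume that every $J\in F$ contains a unit of $R'[1/c]$. In $R'/\eta'$, the element $c$ divides a non-zero element of $R/\eta$. By the density hypothesis and lying over, there is a prime $z\supseteq\eta'$ of $R'$ which lies over $Z$ and does not contain $c$. Put
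\[
\Lambda=R'_z,\qquad Q=B\otimes_{B_F}\Lambda .
\]
For $i=0,1$ there is a morphism of $\Lambda$-algebras $\sigma_i\colon Q\to\Lambda$ with $\sigma_i(e_J)=i$ for all $J\notin F$. Indeed, if $J,J'\notin F$, the left side of \eqref{relations} becomes zero; and if exactly one of them lies in $F$, then $J\cup J'$ contains a unit of $\Lambda$. We also write $\sigma_i$ for the corresponding morphisms $\Spec\Lambda\to\Spec Q\to T$. Since $z$ contains some $J$, necessarily outside $F$, one has $\sigma_i(z)\in Z_i$.

Choose $V_j$ containing $\sigma_0(z)$, and let $V$ be its preimage in $\Spec Q$. Then $V$ contains the whole section $\sigma_0$, and it does not contain $\sigma_1(z)$. Since $\sigma_0(\eta')\in L_\tau$, Step 1 shows that $V$ contains the whole fibre of $\Spec Q$ over $\eta'$.

\smallskip
{\it Step 3: the contradiction.}
For a prime $y$ of $\Lambda$ lying over $W$, the ring $Q_y=Q\otimes_\Lambda\Lambda_y$ is a polynomial ring over $\Lambda_y$, hence a Krull domain. This applies to $\eta'$ and to all the primes of height one.

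The set $\sigma_1^{-1}(V)$ is an affine pro-open subset of $\Spec\Lambda$ which misses $z$. It must miss some prime $w_0$ of height one, for otherwise its ring of functions would be $\Lambda$. The ring $Q_{w_0}$ is factorial. By Proposition \ref{affine}(3) there is an $h\in Q_{w_0}$ without zeros on $V\cap\Spec Q_{w_0}$ such that $\sigma_1(h)\in w_0\Lambda_{w_0}$. Then $\sigma_0(h)$ is a unit, and we may assume that $\sigma_0(h)=1$.

We use the following observation twice. Let $y$ lie over $W$, and let $h'\in K^\times h$ belong to $Q_y$ and to no $wQ_w$ with $w\subseteq y$ of height one. Then $h'$ has no zeros on $V\cap\Spec Q_y$. Indeed, the minimal primes of $h'$ have height one, so they lie in the generic fibre $\Spec(Q\otimes_\Lambda K)$. They contain $h$, so they are outside $V$, and so are their specializations.

Let $w$ be any prime of height one of $\Lambda$. Write $h=\lambda h'$, with $\lambda\in K^\times$ and $h'\in Q_w-wQ_w$. By the observation, $\lambda^{-1}=\sigma_0(h')$ is a unit of $\Lambda_w$. Hence $h\in Q_w-wQ_w$ for every such $w$. It follows that $\sigma_1(h)\in\bigcap_w\Lambda_w=\Lambda$, and so $\sigma_1(h)\in w_0\subseteq z\Lambda$. Looking at coefficients, it also follows that $h\in Q_{\eta'}$. By the observation again, $h$ has no zeros on the fibre over $\eta'$. This fibre is an affine space over a field, so $h$ is constant on it. Therefore $\sigma_1(h)\equiv\sigma_0(h)=1$ modulo $\eta'$. This is impossible, because $\eta'\subseteq z$.
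\end{proof}

\begin{cor}\label{open}
Let $Y$ be full. Let $D$ be a normal noetherian affine scheme, $W\subseteq D$ a pro-open subset, and $u\colon D\to S_p$, $v\colon D\to S_q$ two morphisms which agree on $W$, as morphisms to $\Sc(Y)$, and satisfy $u^{-1}(S_q)=v^{-1}(S_p)=W$. If every prime divisor of $D$ which misses $W$ is Cartier, then $W$ is an open subset of an affine pro-open subset of $D$.
\end{cor}

\begin{proof}
We may assume that $D=\Spec A$ is integral and that $W\neq\emptyset$. The ring $R=\OO(W)$ is the intersection of the $A_w$, with $w\in W$ of height $\leq1$. So it is a Krull domain, and its essential valuation rings are among these $A_w$. By Proposition \ref{affine}(1), $W$ is a pro-open subset of $\Spec R$, and it contains all the primes of height $\leq1$. By \eqref{localize} and the hypothesis, $R_\pp$ is obtained from $A_\pp$ by inverting the equations of the prime divisors which miss $W$. Hence $A\to R$ is a flat epimorphism, and $\Spec R$ is an affine pro-open subset of $D$. In particular it is a noetherian space.

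Suppose that $Z=\Spec R-W$ is not closed in $\Spec R$. Then some generic point $\eta$ of its closure lies in $W$, and $Z\cap\bar\eta$ is dense in $\bar\eta$. Let $\rho\colon T\to\Spec R$ and $Z_0,Z_1$ be given by Theorem \ref{obstruction}. By Proposition \ref{gluing}, the morphisms $u\rho$ on $T-Z_1$ and $v\rho$ on $T-Z_0$ glue to a morphism $f\colon T\to\Sc(Y)$. One has $f^{-1}(S_p)=T-Z_1$ and $f^{-1}(S_q)=T-Z_0$. Since $Y$ is full, both sets are finite unions of affine pro-open subsets, by Theorem \ref{criterion}. This contradicts Theorem \ref{obstruction}.
\end{proof}

\subsection{Characterization of full spaces}

Two more facts are needed to deal with singularities. A {\it non-Cartier center} of a normal variety is a generic point of the non-Cartier locus of some Weil divisor. We shall use that {\it a normal variety over an algebraically closed field has only finitely many non-Cartier centers} (\cite[Theorem 137]{Kollar}; see also \cite{BGS}). The same then holds for any localization of a normal affine variety. The second fact is a version of Chevalley's affineness theorem, proved by the usual argument on cohomological dimension.

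\begin{prop}\label{chevalley}
Let $A$ be essentially of finite type over a field $k$, and let $A'$ be the normalization of $(A\otimes_k\bar k)_{\rm red}$. A pro-open subset $W\subseteq\Spec A$ whose preimage $W'$ in $\Spec A'$ is affine is itself affine.
\end{prop}

\begin{proof}
By \eqref{limit}, the functors $M\mapsto H^i(W,\widetilde M)$ commute with direct sums and vanish for $i>\dim A$. Suppose that the last non-zero one has degree $c>0$. It is right exact, so it is $H\otimes_A-$ for some $H\neq0$, and $H\otimes_AA'=H^c(W',\OO)=0$. Put $\bar A=A\otimes_k\bar k$ and $N=\Hom_\ZZ(H\otimes_k\bar k,\QQ/\ZZ)$. Then $N\neq0$ and $\Hom_{\bar A}(A',N)=0$. But $\bar A$ is noetherian, so $N$ contains some $\bar A/\pp$; and $A'$, being a finite $\bar A$-module of full support, has a non-zero homomorphism to $\bar A/\pp$. This is a contradiction.

Hence $M\mapsto\Gamma(W,\widetilde M)$ is exact and equals $B\otimes_A-$, with $B=\OO(W)$. So $B$ is flat. Taking $M=B$ we get $B\otimes_AB=B$. Taking $M=k(\pp)$ with $\pp\notin W$ we get $B\otimes_Ak(\pp)=0$. Thus $A\to B$ is a flat epimorphism with image $W$.
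\end{proof}

\begin{thm}\label{converse}
Let $Y$ be a schematic finite space satisfying one of these conditions:
\begin{enumerate}
\item[(a)] The rings $\OO_p$ are noetherian and locally factorial (for instance, regular).
\item[(b)] $\OO_Y$ is a sheaf of algebras over a field $k$, and the $\OO_p$ are essentially of finite type over $k$.
\end{enumerate}
Then $(*)$ is bijective for every $X$ if and only if $\Sc(Y)$ is locally semi-separated.
\end{thm}

\begin{proof}
One implication is Theorem \ref{main}. Assume that $Y$ is full. Fix $p,q\in Y$ and put $W=S_p\cap S_q$. In case (a), let $A=\OO(W)$. As in the proof of Corollary \ref{open}, $\OO_p\to A$ is a flat epimorphism, so $A$ is noetherian and locally factorial. In case (b), let $A$ be the image of $\OO_p\otimes_k\OO_q\to\OO(W)$. In both cases $D=\Spec A$ is noetherian and has morphisms $u\colon D\to S_p$, $v\colon D\to S_q$. By Proposition \ref{affine}(1), $W$ is a pro-open subset of $D$ on which $u=v$, and $u^{-1}(S_q)=v^{-1}(S_p)=W$.

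We claim that every $w\in W$ has an affine open neighborhood $N$ in $D$ such that $N\cap W$ is affine. In case (a) this follows at once from Corollary \ref{open}. In case (b), let $\nu\colon D'\to D$ be the integral morphism of Proposition \ref{chevalley}, and put $W'=\nu^{-1}(W)$. The closures of the finitely many non-Cartier centers of $D'$ lying outside $W'$ have closed images in $D$, and these miss $W$. Take an affine open $N_0\ni w$ which misses these images. On $\nu^{-1}(N_0)$ every prime divisor missing $W'$ is Cartier, because a divisor contains its non-Cartier locus. By Corollary \ref{open}, $W'\cap\nu^{-1}(N_0)$ is open in an affine pro-open subset $E$ of $\nu^{-1}(N_0)$. The closure of $E-W'$ in $\nu^{-1}(N_0)$ misses $W'$, so its image is closed in $N_0$ and misses $w$. Take an affine open $N$, with $w\in N\subseteq N_0$, which misses this image. Then $\nu^{-1}(N\cap W)=E\cap\nu^{-1}(N)$ is affine, and Proposition \ref{chevalley} proves the claim.

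Let $D^0$ be the union of these neighborhoods $N$, let $\zeta$ be one of the finitely many generic points of $D-D^0$, and let $\eta\in\Sc(Y)$. The points $u(\zeta)$ and $v(\zeta)$ cannot both lie in $G_\eta$. Otherwise $u$ and $v$ give two morphisms of affine schemes $G_\zeta\to G_\eta$ which agree on $W\cap G_\zeta$. Since $A_\zeta\to\OO(W\cap G_\zeta)$ is injective by \eqref{localize}, they coincide. Then $u(\zeta)\in S_q$ and $\zeta\in W$, which is false.

Hence $\eta$ has an open neighborhood $U$ such that $u^{-1}(U)\cap v^{-1}(U)\subseteq D^0$. We may take the same $U$ for all the pairs $(p,q)$. Let $s\in U\cap S_p$ and $s'\in U\cap S_q$. The set $G=u^{-1}(G_s)\cap v^{-1}(G_{s'})$ is an affine pro-open subset of $D$ contained in $D^0$. So $W\cap G_e$ is affine for every $e\in G$. By Proposition \ref{affine}(2), $W\cap G=G_s\cap G_{s'}$ is affine. Thus $U$ is semi-separated.
\end{proof}

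For instance, the plane with infinitely many doubled points of Examples \ref{examples}(3) is not full.

\section{Noetherian counterexamples}

\subsection{Generic hyperplanes}

Let $\Omega$ be an algebraically closed field of characteristic zero. Let $\ell_a,m_a$ ($a\in\NN$) be polynomials of degree one in $x_1,\dots,x_n$ whose coefficients, $n+1$ for each, are all together algebraically independent over $\QQ$. Let $A_n$ be the localization of $\Omega[x_1,\dots,x_n]$ at all the $\ell_a-\ell_b$ and $m_a-m_b$ with $a\neq b$. In $T_n=\Spec A_n$, the hypersurfaces $L_a=V(\ell_a)$ are pairwise disjoint, and so are the $M_b=V(m_b)$. Put $Z_{ab}=L_a\cap M_b$, and let $T_n^\circ$ be the complement in $T_n$ of all the $L_a$ and $M_b$.

\begin{prop}\label{count}
Let $V_1,\dots,V_r$ be affine pro-open subsets of $T_n$ which miss $Z_{ab}$ whenever $a\neq b$. If $n\geq r+2$, they do not cover $\bigcup_aZ_{aa}$.
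\end{prop}

\begin{proof}
Let $P\subseteq\mathbb A^n_\Omega$ be an irreducible closed subvariety of dimension $\geq2$ which meets $T_n^\circ$. It is defined over a finitely generated field $k_0$. So there is an $a_0$ such that, for any $a,b\geq a_0$, the coefficients of $\ell_a$ and $m_b$ are algebraically independent over the field $k_1$ generated by $k_0$ and the coefficients of all the other polynomials. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, the sections of $P$ by $\ell_a=0$ and by $m_b=0$ are irreducible of codimension one. Their intersection is non-empty of codimension two, and none of its components lies in a proper closed subset of $P$ defined over $k_1$. Hence, at the generic point of such a component, none of the $\ell_c$, $\ell_c-\ell_{c'}$ ($c,c',a$ distinct) or $m_c$, $m_c-m_{c'}$ ($c,c',b$ distinct) vanishes. That point lies in $T_n$, so
\[
P\cap Z_{ab}\neq\emptyset\qquad\text{for all }a,b\geq a_0 .
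\]

We prove by induction on $r$ that, if $\dim P\geq r+2$, the $V_j$ do not cover $P\cap\bigcup_aZ_{aa}$. The proposition is the case $P=\mathbb A^n_\Omega$.

Suppose first that some $V_j$ misses a point of $P\cap T_n^\circ$. By Proposition \ref{affine}(3), some polynomial $h$ vanishes at this point and has no zeros on $V_j$. A component $P'$ of $P\cap V(h)$ through the point has dimension $\geq r+1$, meets $T_n^\circ$ and misses $V_j$. The induction hypothesis applies to $P'$ and the remaining $r-1$ sets.

Suppose now that every $V_j$ contains $P\cap T_n^\circ$; this includes the case $r=0$. Fix $j$ and distinct $a,b\geq a_0$, and take $s\in P\cap Z_{ab}$. Since $s\notin V_j$, some polynomial $h$ vanishes at $s$ and has no zeros on $V_j$. Let $H$ be a component of $P\cap V(h)$ through $s$. It has codimension one in $P$, and its generic point lies in $T_n-T_n^\circ$. The only $L_c$ and $M_c$ through $s$ are $L_a$ and $M_b$. By irreducibility, $H$ is the whole section of $P$ by $\ell_a=0$ or by $m_b=0$. So $V_j$ misses $P\cap Z_{aa}$ or $P\cap Z_{bb}$. Thus each $V_j$ meets at most one of the infinitely many non-empty sets $P\cap Z_{aa}$, $a\geq a_0$.
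\end{proof}

\subsection{Failure of fullness}

We now place all the $T_n$ inside one noetherian scheme. The method is a variant of Nagata's construction of a noetherian ring of infinite dimension \cite[Appendix, Example 1]{Nagata}.

\begin{prop}\label{ring}
There exist a regular noetherian domain $A$ and disjoint subsets $Z',Z''$ of $T=\Spec A$, stable under specialization, such that $T-(Z'\cup Z'')$ is the union of three spectra of localizations of $A$, while $T-Z''$ is not a finite union of affine pro-open subsets.
\end{prop}

\begin{proof}
For each $n\geq2$ take the ring $A_n$ over $\Omega=\CC$, with its own variables and with polynomials $\ell_{na},m_{na}$. Put $C=(\bigotimes_nA_n)[t]$, and let $K_n$ be the fraction field of $\bigotimes_{i\neq n}A_i$; tensor products are over $\CC$. Let $\varepsilon_n\colon C\to A_n\otimes K_n$ be the evaluation at $t=n$, and $\Sigma_n$ the set of elements which it maps to units. The ring $R_n=\Sigma_n^{-1}C$ is a localization of $(A_n\otimes K_n)[t]$, so it is regular and noetherian. A non-zero $h\in C$ involves finitely many factors $A_i$ and vanishes for finitely many values of $t$, so it lies in almost all the $\Sigma_n$. Define
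\[
\Sigma=\bigcap_n\Sigma_n,\qquad A=\Sigma^{-1}C.
\]

An ideal $I\subseteq C$ which meets every $\Sigma_n$ meets $\Sigma$. To see this, take $0\neq h\in I$, let $F$ be the finite set of the $n$ with $h\notin\Sigma_n$, and take $g_n\in I\cap\Sigma_n$ for $n\in F$. Let $F'\supseteq F$ be a finite set such that $h$ and the $g_n$ involve only the factors indexed by $F'$. Choose $p_n\in\CC[t]$ with $p_n(i)=\delta_{ni}$ for $i\in F'$, and consider
\[
h'=\sum_{n\in F}p_ng_n+c\,h\prod_{n\in F}(t-n)\in I,\qquad c\in\CC^\times .
\]
Then $h'\in\Sigma_n$ for $n\in F'$. For $n\notin F'$, the element $\varepsilon_n(h')$ lies in $K_n$ and is zero for at most one value of $c$. Since $\CC$ is uncountable, $h'\in\Sigma$ for some $c$.

Hence every prime of $A$ comes from one of its localizations $R_n$. A non-zero ideal of $A$ contains an element which is a unit in almost all the $R_n$. Adding finitely many elements of the ideal, we obtain a set which generates it in every $R_n$, hence at every prime. So $A$ is noetherian, and it is regular.

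The closed sets $Z_{nab}=V(t-n,\ell_{na},m_{nb})$ of $T$ are pairwise disjoint. Let $Z'$ be the union of those with $a=b$, and $Z''$ the union of the others. A prime of $A$ containing $t-n$ must come from $R_n$, so it contains no $\ell_{ia}$ or $m_{ib}$ with $i\neq n$. Therefore
\[
T-(Z'\cup Z'')=W_1\cup W_2\cup W_3,
\]
where $W_1$, $W_2$, $W_3$ are obtained by inverting all the $t-n$, all the $\ell_{na}$ and all the $m_{nb}$, respectively. Finally, suppose that $T-Z''$ is a union of $r$ affine pro-open subsets, and take $n=r+2$. Their preimages under the morphism $\Spec(A_n\otimes\overline{K_n})\to T$ defined by $\varepsilon_n$ contradict Proposition \ref{count}, for $\Omega=\overline{K_n}$.
\end{proof}

\begin{thm}\label{counterexample}
{\rm (1)} There exist a schematic finite space $Y$, with nine points and regular noetherian rings, and an automorphism $\theta$ of $\Sc(Y)$ which has no finite model.

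{\rm (2)} There exist schematic finite spaces with isomorphic spectra which are not isomorphic in $\SF$.
\end{thm}

\begin{proof}
We keep the notation of the last proof, and put $Z=Z'\cup Z''$.

(1) The points of $Y$ are the seven non-empty subsets $I\subseteq\{1,2,3\}$, ordered by inclusion, and two incomparable points $p,q$ below all of them. Put $\OO_p=\OO_q=A$ and $\OO_I=\OO(\bigcap_{i\in I}W_i)$. By (S1), $Y$ is schematic, and $\Sc(Y)$ consists of two copies of $T$ glued along $T-Z$. The preimages of $T-Z''$ and of $T-Z'$ form a pro-open covering of $\Sc(Y)$. Let $\theta$ be the identity on the first set and the exchange of the two copies on the second. By Proposition \ref{gluing} this defines an involution of $\Sc(Y)$. Since $S_p\cap\theta^{-1}(S_p)=T-Z''$, it has no finite model, by Theorem \ref{criterion}.

(2) For $E\in\{Z,Z',Z''\}$, let $A_E$ be the trivial square-zero extension of $A$ by the direct sum of the modules $A/(t-n,\ell_{na},m_{nb})$ with $Z_{nab}\subseteq E$. Its spectrum is $T$, thickened along $E$, and the $\OO_I$ are localizations of $A_E$. Let $X$ and $X'$ be obtained from $Y$ by replacing $(\OO_p,\OO_q)$ by $(A,A_Z)$ and by $(A_{Z''},A_{Z'})$, respectively. They are schematic, and the rule defining $\theta$ gives an isomorphism $\Sc(X')\to\Sc(X)$.

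The points of $\Sc(X)$ with reduced local ring form the chart $S_p$. Those of $\Sc(X')$ meet its chart $S_p$ in $T-Z''$. So every isomorphism $f\colon\Sc(X')\to\Sc(X)$ satisfies $S_p\cap f^{-1}(S_p)=T-Z''$. If this were a finite union of affine pro-open subsets of $\Spec A_{Z''}$, then their preimages under $T\to\Spec A_{Z''}$ would contradict Proposition \ref{ring}. Hence no such $f$ has a finite model.
\end{proof}

\begin{rem}\label{qcrem}
Being an automorphism, $\theta$ preserves quasi-coherence. It also preserves the modules $\mathcal M$ whose restriction to each chart is quasi-coherent. Indeed, consider $\theta_*\mathcal M$ on $S_p$ or $S_q$. On each of $T-Z'$, $T-Z''$ and $T-Z$ it is the restriction of a quasi-coherent module on $T$. The direct images to $T$ of such restrictions are quasi-coherent, by \eqref{limit}, and Proposition \ref{gluing} expresses our module as a kernel of a morphism between sums of these direct images. Thus, in either sense, preservation of quasi-coherence does not characterize the image of $(*)$ for arbitrary $X$ and $Y$.
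\end{rem}

\end{document}
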